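\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Dec}{{\rm Dec}}
\newcommand{\Gap}{{\rm Gap}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Projective Schur groups and relative Brauer groups]
{The projective Schur group need not be an algebraic relative Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $PS(F)$ be the projective Schur group of a field $F$. Aljadeff, Sonn and Wadsworth recorded the open question of whether $PS(F)$ is always the relative Brauer group of an algebraic extension of $F$. We show that it is not, and that $PS(F)$ may even have infinite index in every algebraic relative Brauer group containing it. The counterexamples include Laurent series fields over function fields of Severi--Brauer varieties over number fields. For these we give a criterion for finite index in terms of the cyclotomic subfields of the underlying division algebra.
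\end{abstract}

\maketitle

\section{Introduction}

All fields considered here have characteristic zero. We write $Br(F)$ for the Brauer group of a field $F$, and $Br(L/F)$ for the subgroup split by an extension $L$. A subgroup of $Br(F)$ is an {\it algebraic relative Brauer group} if it equals $Br(L/F)$ for some algebraic extension $L/F$, of finite or infinite degree. A central simple $F$-algebra is {\it projective Schur} if it is a homomorphic image of a twisted group algebra of a finite group over $F$. The classes of these algebras form the {\it projective Schur group} $PS(F)$, introduced by Lorenz and Opolka \cite{LO}.

One has $PS(F)=Br(F)$ for local and global fields \cite{LO}, and for fields containing all roots of unity \cite{MS}, but not for $F=\Q(x)$ \cite{AS1}. Aljadeff and del R\'{\i}o \cite{AdR} proved the analogue of the Brauer--Witt Theorem for $PS(F)$. Their theorem describes $PS(F)$ by generators, and it remained open whether $PS(F)$ can be described by a splitting field:
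\begin{quote}
{\it Is $PS(F)$ an algebraic relative Brauer group for every field $F$?}
\end{quote}
Aljadeff, Sonn and Wadsworth \cite{ASW} showed that the answer is yes for every equicharacteristic Henselian field whose residue field is local or global. They also showed that the same question for the Schur group of a number field has a negative answer, and noted that no counterexample was known for $PS(F)$. We know of no later progress on the question. For the $n$-torsion of the Brauer group, the answer is positive over global fields \cite{KS} and negative in general \cite{AS3}.

The purpose of this paper is to answer the question in the negative. We work one prime at a time. For a torsion abelian group $M$, let $M_p$ denote its $p$-primary part and $M[n]$ its $n$-torsion. Let $\zeta_n$ be a primitive $n$-th root of unity, and let $F_\cyc$ be obtained from $F$ by adjoining all roots of unity. Let $\Dec(F)$ be the sum of the groups $Br(E/F)$, where $E$ runs over the finite cyclic extensions of $F$ inside $F_\cyc$, and put
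$$\Gap(F)=Br(F_\cyc/F)/\Dec(F).$$
Our main result is the following.

\begin{main}\label{main}
Let $K$ be a number field, $p$ a prime with $\zeta_p\notin K$, and $A$ a central division $K$-algebra of degree $p^m>1$. Let $k$ be the function field of the Severi--Brauer variety of $A$, and let $F=k((t))$. Then the following are equivalent.
\begin{enumerate}
\item $PS(F)_p$ is a subgroup of finite index of $Br(L/F)_p$ for some algebraic extension $L/F$.
\item $\Gap(k)$ is finite.
\item $A$ has a maximal subfield which is cyclic over $K$ and embeds in $K_\cyc$ over $K$.
\end{enumerate}
These conditions fail for a division algebra of degree $3$ over $\Q(\zeta_7+\zeta_7^{-1})$. In that case $PS(F)$ has infinite index in every algebraic relative Brauer group containing it.
\end{main}

Every number field $K$, including $\Q$, is also the field of constants of a counterexample (Corollary~\ref{everyK}). Along the way we show that $PS(F)$ is generated by classes of cyclic algebras for every $F$ (Theorem~\ref{structure}).

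The strategy comes from Herman, Olteanu and del R\'{\i}o \cite{HOR}, who compared the Schur group of an abelian number field with the subgroup generated by cyclic cyclotomic algebras. They found a restriction obeyed by all products of such algebras but not by general cyclotomic crossed products. They then used Dirichlet's Theorem to produce infinitely many independent violations of it. We do the same for $\Dec(k)$ inside $Br(k_\cyc/k)$, with degrees of ramification divisors in the place of local indices. The remaining step is to show that an algebraic extension of $k((t))$ cannot split $PS(k((t)))$ without splitting either this gap or infinitely many other classes.

\section{The subgroup of $PS(F)$ generated by cyclic algebras}

In this section we express $PS(F)$ in terms of $\Dec(F)$, and we compute $\Gap(k)$ for the fields $k$ of Theorem~\ref{main}. Brauer groups are written additively, and we use the following notation:

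\medskip
\begin{tabular}{rcl}
$X(G)$ &=& group of continuous characters $G\to\Q/\Z$ of a profinite group $G$,\\
$X(F)$ &=& character group of the absolute Galois group of $F$,\\
$X_c(F)$ &=& $X(\Gal(F_\cyc/F))$, the group of {\it cyclotomic} characters,\\
$F_\chi$ &=& cyclic extension of $F$ defined by $\chi\in X(F)$,\\
$(\chi,a)$ &=& class of the cyclic algebra defined by $\chi\in X(F)$ and $a\in F^*$.
\end{tabular}
\medskip

We identify $X(G)$ with $H^2(G,\Z)$, so that $(\chi,a)$ is a cup product. Every element of $Br(F_\chi/F)$ has the form $(\chi,a)$. Hence $\Dec(F)$ is the image of $X_c(F)\otimes F^*$ in $Br(F)$. The analogous subgroup for a finite abelian extension is classical; see \cite{AmS,Tig}.

Let $R$ be the group of those $x\in\overline F^*$ which have finite order modulo $F^*$ and generate an abelian extension of $F$. Put $G=\Gal(F(R)/F)$. By \cite[Theorem~1 and Corollary~2]{AdR},
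\begin{equation}\label{BW}
PS(F)\ \text{ is the image of the natural map }\ H^2(G,R)\longrightarrow Br(F).
\end{equation}

\begin{theorem}\label{structure}
Let $F$ be a field and $p$ a prime. If $F$ contains all roots of unity of $p$-power order, then $PS(F)_p=Br(F)_p$. Otherwise, let $q$ be the number of such roots of unity in $F$. Then
$$PS(F)_p=\Dec(F)_p+Br(F)[q].$$
In particular, $PS(F)$ is generated by classes of cyclic algebras, and $PS(F)_p=\Dec(F)_p$ whenever $\zeta_p\notin F$.
\end{theorem}

\begin{proof}
We have $\Dec(F)\subseteq PS(F)$ by (\ref{BW}), because $F_\cyc\subseteq F(R)$ and $F^*\subseteq R$. If $\zeta_n\in F$, then $Br(F)[n]$ is generated by symbol algebras \cite{MS}, and these are cyclic and projective Schur. So it only remains to prove that $PS(F)_p\subseteq\Dec(F)_p+Br(F)[q]$ in the second case.

For a prime $l$, let $R^{(l)}$ consist of the elements of $R$ of $l$-power order modulo $F^*$. Let $\mu$ be the group of all roots of unity of $p$-power order, and $\mu_q$ its subgroup of order $q$. Then $g(x)/x\in\mu$ for all $g\in G$ and $x\in R^{(p)}$. Fix $h\in G$ with $h(\zeta_{pq})\ne\zeta_{pq}$. The endomorphism $\xi\mapsto h(\xi)/\xi$ of $\mu$ is surjective, with kernel $\mu_q$. Therefore $R^{(p)}=\mu B$, where $B$ is the group of fixed points of $h$ in $R^{(p)}$. If $x\in B$ and $g\in G$, then $h$ fixes $g(x)/x$, since $G$ is abelian, and so $g(x)/x\in\mu_q$. Thus $B^q\subseteq F^*$, and $\Gal(F(B)/F)$ is killed by $q$.

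For $l\ne p$, the extension $F_\cyc(R^{(l)})/F_\cyc$ is pro-$l$. Hence every element of $X(G)_p$ is a character of $\Gal(F_\cyc(B)/F)$. It is therefore the sum of a cyclotomic character and a character of $\Gal(F(B)/F)$, and we obtain
\begin{equation}\label{qX}
qX(G)_p=qX_c(F)_p .
\end{equation}

Let $\alpha\in PS(F)_p$. The group $R/R^{(p)}$ is torsion and has no element of order $p$. So by (\ref{BW}), $\alpha$ comes from a class of $p$-power order in $H^2(G,R^{(p)})$. Let $f$ be a normalized continuous cocycle in this class. The quotient $f(g,g')/f(g',g)$, taken modulo $\mu$, depends only on the class of $f$, and does so multiplicatively. Since $R^{(p)}/\mu$ has no element of order $p$, it follows that
$$f(g,g')/f(g',g)\in\mu\qquad\text{for all }g,g'\in G.$$

Consider the extension of $G$ by $R^{(p)}$ defined by $f$, with section $g\mapsto u_g$. Then $u_hu_gu_h^{-1}=z_gu_g$, where $z_g=f(h,g)/f(g,h)\in\mu$. Choose $\xi_g\in\mu$ with $h(\xi_g)/\xi_g=z_g^{-1}$, depending only on $z_g$ and equal to $1$ when $z_g=1$. The elements $v_g=\xi_gu_g$ commute with $u_h$. Their factor set $f'$ is therefore a continuous cocycle with values in $B$ and cohomologous to $f$. Moreover $f'(g,g')/f'(g',g)\in\mu\cap B=\mu_q$.

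The cocycle $f'$ is inflated from a finite quotient $H=\Gal(E/F)$ of $G$. Thus $\alpha$ is the class of the crossed product $\bigoplus_{g\in H}Ev_g$, in which the $v_g$ commute up to factors in $\mu_q\subseteq F^*$. Write $H=\GEN{g_1}\times\dots\times\GEN{g_s}$, with $g_i$ of prime power order $n_i$. Let $\chi_1,\dots,\chi_s$ be the dual basis of $X(H)$, and put $b_i=v_{g_i}^{n_i}\in B$. The cocycle $f'^{\,q}$ is symmetric with values in $F^*$, so its crossed product is a tensor product of cyclic algebras:
$$q\alpha=\sum_{i=1}^s(\chi_i,b_i^q).$$
The terms with $p\nmid n_i$ add up to zero, because $q\alpha$ is $p$-primary.

Suppose that $n_i$ is a power of $p$. The element $v_{g_i}^q$ commutes with every $v_g$, so any power of it which lies in $E$ lies in $F^*$. If $n_i\le q$, this gives $b_i^{q/n_i}\in F^*$. Then $b_i^q\in F^{*n_i}$ and the $i$-th term vanishes. If $n_i>q$, it gives $b_i\in F^*$. Then the $i$-th term is $(q\chi_i,b_i)$, which lies in $q\,\Dec(F)_p$ by (\ref{qX}). Hence $q\alpha=q\beta$ for some $\beta\in\Dec(F)_p$, and $\alpha-\beta\in Br(F)[q]$.
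\end{proof}

\begin{remark}
Theorem~\ref{structure} sharpens the exponent reduction theorem of Aljadeff and Sonn \cite{AS2}, which together with (\ref{BW}) says that $q\,PS(F)_p$ is split by $F_\cyc$. The difference between the two statements is measured by $\Gap(F)$. The idea of confining commutators to the roots of unity of $F$ belongs to that line of work.
\end{remark}

Now let $K$ be a number field. We recall three facts from class field theory (see \cite[Chapter VIII]{NSW}):
\begin{equation}\label{CFT}
Br(K)=\Dec(K),\qquad Br(K_\cyc)=0,\qquad H^3(K,\overline K^*)=0.
\end{equation}
We also recall a fact about the Severi--Brauer variety of a central simple algebra of degree at least $2$ and exponent $n$, over any field. The degree of a divisor, computed in projective space after splitting the algebra, identifies the Picard group with $n\Z$ \cite[\S5.4]{GS}.

\begin{theorem}\label{gap}
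Let $A$ be a central simple algebra of degree at least $2$ and exponent $n$ over a number field $K$. Let $V$ be its Severi--Brauer variety and $k=K(V)$. For $\chi\in X_c(K)$, let $d(\chi)$ be the order of $\chi$ and $e(\chi)$ the exponent of $A\otimes_KK_\chi$. Then $n$ divides $d(\chi)e(\chi)$, and
$$\Gap(k)\cong X_c(K)[n]/N(A),\qquad\text{where}\quad
N(A)=\Big\langle\,\frac{d(\chi)e(\chi)}{n}\,\chi\ :\ \chi\in X_c(K)\Big\rangle .$$
If $n$ is a power of $p$, then the characters $\chi\in X_c(K)_p$ suffice to generate $N(A)$.
\end{theorem}

\begin{proof}
Put $\Omega=K_\cyc$ and $\Gamma=\Gal(\Omega/K)=\Gal(k_\cyc/k)$. By (\ref{CFT}), $V_\Omega$ is a projective space. With $P=\Omega(V)^*/\Omega^*$, we have exact sequences of $\Gamma$-modules
$$1\to\Omega^*\to\Omega(V)^*\to P\to 1,\qquad 0\to P\to\Div(V_\Omega)\xrightarrow{\deg}\Z\to0 .$$
By Hilbert's Theorem 90 and $Br(\Omega)=0$, inflation embeds $H^3(\Gamma,\Omega^*)$ in $H^3(K,\overline K^*)=0$. Also $H^1(\Gamma,\Z)=0$. This yields an exact sequence
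\begin{equation}\label{seq}
Br(K)\longrightarrow Br(k_\cyc/k)\xrightarrow{\ \partial\ }H^2(\Gamma,\Div(V_\Omega))\xrightarrow{\deg}X(\Gamma).
\end{equation}
The image of $Br(K)=\Dec(K)$ lies in $\Dec(k)$. Therefore $\Gap(k)$ is isomorphic to the kernel of the map induced by $\deg$ on $H^2(\Gamma,\Div(V_\Omega))/\partial\,\Dec(k)$.

For a prime divisor $Z$ of $V$, let $\Gamma_Z$ be the stabilizer in $\Gamma$ of a component of $Z_\Omega$. By Shapiro's Lemma, $H^2(\Gamma,\Div(V_\Omega))=\bigoplus_ZX(\Gamma_Z)$. The cup product
$$\rho:X(\Gamma)\otimes\Div(V)\longrightarrow H^2(\Gamma,\Div(V_\Omega))$$
sends $\chi\otimes Z$ to the restriction of $\chi$ to $\Gamma_Z$. As $\Gamma$ is abelian, $\rho$ is surjective. Its kernel is generated by the elements $\chi\otimes Z$ with $\chi(\Gamma_Z)=0$. Furthermore $\partial(\chi,a)=\rho(\chi\otimes{\rm div}(a))$ for $a\in k^*$. Since $\Pic(V)\cong n\Z$, the map
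$$\lambda:X(\Gamma)\otimes\Div(V)\longrightarrow X(\Gamma),\qquad \chi\otimes D\mapsto\frac{\deg D}{n}\,\chi,$$
is surjective, and its kernel is generated by the elements $\chi\otimes{\rm div}(a)$. Consequently
$$H^2(\Gamma,\Div(V_\Omega))/\partial\,\Dec(k)\cong X(\Gamma)/\lambda(\ker\rho).$$
Because $\deg\circ\rho=n\lambda$, the map $\deg$ becomes multiplication by $n$. Hence $\lambda(\ker\rho)\subseteq X(\Gamma)[n]$ and $\Gap(k)\cong X(\Gamma)[n]/\lambda(\ker\rho)$.

We must show that $\lambda(\ker\rho)=N(A)$. Given $\chi$, take a divisor $D'$ of degree $e(\chi)$ on $V_{K_\chi}$, and let $D$ be the sum of its $d(\chi)$ conjugates. Then $D$ is a divisor of $V$ of degree $d(\chi)e(\chi)$, so $n$ divides this number. The projection formula gives $\rho(\chi\otimes D)=0$. Thus $N(A)\subseteq\lambda(\ker\rho)$. Conversely, if $\chi(\Gamma_Z)=0$, then $Z$ is the sum of the $d(\chi)$ conjugates of a divisor of $V_{K_\chi}$. So $\deg Z$ is a multiple of $d(\chi)e(\chi)$, and $\lambda(\chi\otimes Z)\in N(A)$.

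Finally, $\rho$ and $\lambda$ respect the primary decomposition of $X(\Gamma)$. If $n$ is a power of $p$, then $\lambda(\ker\rho)$ is a $p$-group, so the same argument applies with $X(\Gamma)_p$ in the place of $X(\Gamma)$.
\end{proof}

\section{Examples}

We next look at $\Gap(k)$ for some function fields over number fields. In all three examples $k$ is finitely generated.

\begin{example}\label{rational} {\it Rational function fields.}

Taking $A$ to be a matrix algebra in Theorem~\ref{gap}, we get $n=1$. Hence $\Gap(k)=0$ for $k=K(x_1,\dots,x_s)$, with $K$ any number field. By Theorem~\ref{structure}, $PS(k)_p=Br(k_\cyc/k)_p$ for every prime $p$ with $\zeta_p\notin K$.
\end{example}

\begin{example}\label{overQ} {\it Severi--Brauer varieties over $\Q$.}

Let $A$ be a central division $\Q$-algebra of degree $n=p^m>1$, with $p$ odd, and let $k$ be the function field of its Severi--Brauer variety. We claim that $\Gap(k)=0$. Here $X_c(\Q)=X(\Q)$. Let $\chi\in X(\Q)[n]$, and let $v$ be a prime at which $A$ ramifies. If the localization $\chi_v$ has order $n$, put $\psi_v=\chi_v$. Otherwise let $\psi_v$ be an unramified character of order $n$. In both cases $\psi_v$ and $\chi_v+\psi_v$ have order $n$. By the Grunwald--Wang Theorem, the $\psi_v$ are the localizations of some $\psi\in X(\Q)[n]$. Both $\psi$ and $\chi+\psi$ have order $n$ and split $A$. So both lie in $N(A)$, and hence so does $\chi$.
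\end{example}

\begin{example}\label{torus} {\it $\Gap(k)_p\ne0$ over any number field.}

Let $K$ be a number field and $p$ an odd prime. By Dirichlet's Theorem there are distinct primes $r_1,r_2\equiv1+p \pmod{p^2}$ which are unramified in $K$. View $\Gal(K_\cyc/K)$ as a subgroup of $\Gal(\Q_\cyc/\Q)$. It contains the inertia groups $\Z_{r_1}^*$ and $\Z_{r_2}^*$. Let $H\cong(\Z/p\Z)^2$ be the product of their subgroups of order $p$. Let $E$ be the compositum of $K$ with the subfields of degree $p$ of $\Q(\zeta_{r_1})$ and $\Q(\zeta_{r_2})$. Restriction identifies $H$ with $\Gal(E/K)$.

We use a generic abelian crossed product, as in \cite{AmS}. Let $\Lambda$ be the kernel of a surjection from $\Z[H]^2$ onto the augmentation ideal of $\Z[H]$. Dimension shifting gives $H^2(H,\Lambda)\cong\Z/p^2\Z$. Let $E(\Lambda)$ be the field of fractions of the group ring $E[\Lambda]$, and put $k=E(\Lambda)^H$. This is the function field of a $K$-torus. A generator of $H^2(H,\Lambda)$ defines a class $\gamma\in Br(E(\Lambda)/k)$, and $\gamma\in Br(k_\cyc/k)_p$.

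Now $k_\cyc=K_\cyc(\Lambda)$. Let $k'$ be the fixed field of $H$ in $k_\cyc$. The ring $K_\cyc[\Lambda]$ is factorial with unit group $K_\cyc^*\times\Lambda$. Thus $k_\cyc^*/(K_\cyc^*\times\Lambda)$ is a permutation $H$-module, and its $H^1$ vanishes. It follows that $H^2(H,\Lambda)$ injects into $H^2(H,k_\cyc^*)$, so $\gamma$ has order $p^2$ over $k'$. On the other hand, $\Dec(k')$ is killed by $p$, because $\Gal(k'_\cyc/k')=H$. Restriction maps $\Dec(k)$ into $\Dec(k')$, and we conclude that $\gamma\notin\Dec(k)$.
\end{example}

\section{Finiteness of $Br(L/F)_p/PS(F)_p$}

This section contains the proof of Theorem~\ref{main}. The plan is to sort the algebraic extensions of $F=k((t))$ according to whether $p$ divides a ramification index. If it does not, splitting $PS(F)_p$ forces the extension to contain all cyclotomic $p$-extensions of $F$. If it does, the extension splits infinitely many classes that are independent modulo $PS(F)_p$.

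By Witt's Theorem \cite[Chapter XII, \S3]{Ser}, the map $(\beta,\theta)\mapsto\beta_F+(\theta,t)$ is an isomorphism $Br(k)\oplus X(k)\to Br(F)$. We have $X_c(F)=X_c(k)$, and $F^*$ is the product of $k^*$, $\GEN t$ and the divisible group $1+tk[[t]]$. Also $F_\cyc$ is the union of the fields $k'((t))$, with $k'$ a finite extension of $k$ in $k_\cyc$. So in this decomposition
\begin{equation}\label{witt}
\Dec(F)=\Dec(k)\oplus X_c(k),\qquad Br(F_\cyc/F)=Br(k_\cyc/k)\oplus X_c(k).
\end{equation}
In particular $\Gap(F)\cong\Gap(k)$. For a description of $PS(F)$ over general Henselian fields, see \cite{ASW}.

Every finite extension of $F$ has the form $L_1=\ell((\pi))$, where $\ell/k$ is finite and $t=u\pi^e$ with $u\in\ell^*$. For $\theta\in X(k)$, with restriction $\theta_\ell$ to $\ell$, we then have
\begin{equation}\label{res}
(\theta,t)_{L_1}=(\theta_\ell,u)+(e\,\theta_\ell,\pi).
\end{equation}
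The next lemma deals with the term $(\theta_\ell,u)$. Corestriction is used in a similar way to construct elements of relative Brauer groups in \cite{FS}.

\begin{lemma}\label{cores}
Let $k$ be a finitely generated extension of $\Q$ of positive transcendence degree, $\ell/k$ a finite extension, $u\in\ell^*$, and $p$ a prime. Then the group
$$\Theta=\{\theta\in X(k)[p]:(\theta_\ell,u)=0\}$$
has infinite image in $X(k)/X_c(k)$.
\end{lemma}

\begin{proof}
Write $k$ as a finite extension of a rational function field $k_0(x)$. Let $M$ be a finite Galois extension of $k_0(x)$ containing $\ell$, $\zeta_p$ and a $p$-th root of $u$.

We first check that $\Cor_{M/k}(\psi)\in\Theta$ for all $\psi\in X(M)[p]$. By the double coset formula, the restriction of $\Cor_{M/k}(\psi)$ to $\ell$ is a sum of characters $\Cor_{M/\ell}(\psi')$ with $\psi'\in X(M)[p]$. For each of them, $(\Cor_{M/\ell}(\psi'),u)=\Cor_{M/\ell}(\psi',u)=0$, since $u\in M^{*p}$.

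Next, infinitely many primes of $k_0[x]$ split completely in $M$. We recall the classical argument. Write $M=k_0(x,y)$ with $y$ integral over $k_0[x]$. Replacing $y$ by $y+x$ if needed, we may assume that $y$ is transcendental over $k_0$. Its minimal polynomial $\Phi(x,Y)\in k_0[x][Y]$ is monic in $Y$ and involves $x$. For all but finitely many $c\in k_0$, the polynomial $\Phi(x,c)$ is not constant and so has a prime factor. A given prime divides $\Phi(x,c)$ for at most $\deg_Y\Phi$ values of $c$. Hence $\Phi$ has a root modulo infinitely many primes. Those which do not divide the discriminant of $\Phi$ split completely in $M$, by Hensel's Lemma and because $M/k_0(x)$ is Galois.

So for any $s$ there are distinct discrete valuations $\nu_1,\dots,\nu_s$ of $k$, trivial on $\Q$, which split completely in $M$. By weak approximation, choose $b_i\in M^*$ with value $1$ at one place above $\nu_i$, and value $0$ at all the other places above $\nu_1,\dots,\nu_s$. Let $\psi_i\in X(M)[p]$ be a character defining $M(\sqrt[p]{b_i})$, and put $\theta_i=\Cor_{M/k}(\psi_i)\in\Theta$. The localization of $\theta_i$ at $\nu_j$ is the sum of the localizations of $\psi_i$ at the places above $\nu_j$. Therefore $\theta_i$ is ramified at $\nu_j$ exactly when $i=j$. Cyclotomic characters are unramified at every $\nu_j$. Thus $\theta_1,\dots,\theta_s$ are linearly independent over $\Z/p\Z$ modulo $X_c(k)$.
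\end{proof}

\begin{theorem}\label{dichotomy}
Let $k$ be a finitely generated extension of $\Q$ of positive transcendence degree, $F=k((t))$, and $p$ a prime with $\zeta_p\notin k$. Let $L$ be an algebraic extension of $F$ which splits $PS(F)_p$. Then at least one of the following holds.
\begin{enumerate}
\item $L$ splits $Br(F_\cyc/F)_p$.
\item $PS(F)_p$ has infinite index in $Br(L/F)_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{structure} and (\ref{witt}), $PS(F)_p=\Dec(k)_p\oplus X_c(k)_p$.

Suppose that some finite subextension $L_1=\ell((\pi))$ of $L/F$ has ramification index $e$ divisible by $p$. Write $t=u\pi^e$ with $u\in\ell^*$, and let $\Theta$ be as in Lemma~\ref{cores}. By (\ref{res}), $L_1$ splits $(\theta,t)$ for every $\theta\in\Theta$. By the lemma, these classes represent infinitely many cosets of $PS(F)_p$. So (2) holds.

Suppose instead that every finite subextension has ramification index prime to $p$. Let $\chi\in X_c(k)_p$. The class $(\chi,t)$ lies in $PS(F)_p$, so it is split by some finite subextension $\ell((\pi))$. By (\ref{res}) and Witt's Theorem over $\ell$, we have $e\chi_\ell=0$. Since $p\nmid e$, this gives $\chi_\ell=0$, that is, $k_\chi\subseteq\ell\subseteq L$. Hence $L$ contains the maximal $p$-extension $F'$ of $F$ in $F_\cyc$. Finite subextensions of $F_\cyc/F'$ have degree prime to $p$, so $F'$ splits $Br(F_\cyc/F)_p$. Thus (1) holds.
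\end{proof}

\begin{corollary}\label{criterion}
Let $k$, $F$ and $p$ be as in Theorem~\ref{dichotomy}.
\begin{enumerate}
\item $PS(F)_p=Br(L/F)_p$ for some algebraic extension $L/F$ if and only if $\Gap(k)_p=0$.
\item $PS(F)_p$ is a subgroup of finite index of $Br(L/F)_p$ for some algebraic extension $L/F$ if and only if $\Gap(k)_p$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{structure} and (\ref{witt}), $Br(F_\cyc/F)_p/PS(F)_p\cong\Gap(k)_p$. For sufficiency take $L=F_\cyc$. For necessity, Theorem~\ref{dichotomy} shows that whenever $Br(L/F)_p/PS(F)_p$ is finite, it contains a copy of $\Gap(k)_p$.
\end{proof}

We can now establish the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=p^m$. As $K$ is a number field, $A$ has exponent $n$. By Theorem~\ref{gap}, $\Gap(k)\cong X_c(K)[n]/N(A)$, and this is a $p$-group. Since $K$ is algebraically closed in $k$, we have $\zeta_p\notin k$. So (1) and (2) are equivalent by Corollary~\ref{criterion}. Condition (3) says that some $\chi\in X_c(K)$ has $d(\chi)=n$ and $e(\chi)=1$. Every such $\chi$ belongs to $N(A)$.

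(3) implies (2). Choose $\chi_0$ with $d(\chi_0)=n$ and $e(\chi_0)=1$. Let $S$ be the finite set of places of $K$ at which $A$ ramifies, and let $U$ consist of the $\chi\in X_c(K)[n]$ which are trivial locally at every $v\in S$. Each $X(K_v)[n]$ is finite, so $U$ has finite index in $X_c(K)[n]$. If $\chi\in U$, then $\chi_0+\chi$ has the same localizations on $S$ as $\chi_0$. By the Albert--Brauer--Hasse--Noether Theorem it splits $A$, and its order is then $n$. Thus $\chi_0$ and $\chi_0+\chi$ lie in $N(A)$. Hence $U\subseteq N(A)$, and $\Gap(k)$ is finite.

(2) implies (3). Assume that (3) fails, and let $\chi\in X_c(K)_p$. If $d(\chi)e(\chi)>n$, then the corresponding generator of $N(A)$ lies in $pX_c(K)_p$. If $d(\chi)e(\chi)=n$, then $e(\chi)>1$, and the generator $\chi$ is killed by $n/p$. Therefore
\begin{equation}\label{bound}
N(A)\subseteq pX_c(K)_p+X_c(K)[n/p].
\end{equation}
Let $\Pi$ be the set of primes $r\equiv1+n\pmod{pn}$ which are unramified in $K$. It is infinite by Dirichlet's Theorem. For $r\in\Pi$, the inertia group $I_r=\Z_r^*$ of $\Gal(\Q_\cyc/\Q)$ is contained in $\Gal(K_\cyc/K)$, and $X(I_r)_p$ is cyclic of order exactly $n$. Restriction of characters gives a homomorphism
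$$X_c(K)_p\longrightarrow\bigoplus_{r\in\Pi}X(I_r)_p/pX(I_r)_p ,$$
which vanishes on the right hand side of (\ref{bound}). A Dirichlet character of conductor $r$ and order $n$ gives an element of $X_c(K)[n]$ whose image generates the summand indexed by $r$. So $\Gap(k)$ maps onto an infinite group, and (2) fails.

Finally, let $K=\Q(\zeta_7+\zeta_7^{-1})$ and $p=3$. The primes $2$ and $3$ are inert in this cubic field. Let $A$ be the division algebra with local invariant $1/3$ at $2$, invariant $-1/3$ at $3$, and invariant $0$ elsewhere. Let $E$ be any cubic extension of $K$ in $K_\cyc=\Q_\cyc$. Then $E/\Q$ is abelian of degree $9$. If it were cyclic, then $7$, being totally ramified in $K$, would be totally ramified in $E$. This is impossible because $\Z_7^*$ has no quotient of order $9$. So $\Gal(E/\Q)\cong(\Z/3\Z)^2$. The prime $2$ is unramified in $E$, since $\Z_2^*$ has no quotient of order $3$. Its decomposition group is therefore cyclic, of order at most $3$. As $2$ is inert in $K$, the prime of $K$ above $2$ splits completely in $E$. Hence $E$ does not split $A$, and (3) fails. Then (1) fails, so $Br(L/F)/PS(F)$ is infinite for every algebraic extension $L/F$ which splits $PS(F)$.
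\end{proof}

Combining Corollary~\ref{criterion} with Example~\ref{torus} gives counterexamples over every number field.

\begin{corollary}\label{everyK}
Let $K$ be a number field and $p$ a prime with $\zeta_p\notin K$. There is a $K$-torus whose function field $k$ has the following property: for $F=k((t))$, no algebraic extension $L/F$ satisfies $Br(L/F)_p=PS(F)_p$. In particular, $PS(F)$ is not an algebraic relative Brauer group.
\end{corollary}

For the fields of Theorem~\ref{main}, the group $\Gap(k)$ is trivial in Example~\ref{overQ} and infinite for the algebra over $\Q(\zeta_7+\zeta_7^{-1})$. The intermediate case also occurs.

\begin{example} {\it $\Gap(k)$ finite and non-trivial.}

The field $\Q_7$ has four cyclic cubic extensions, three of which are ramified. By Krasner's Lemma and Hilbert's Irreducibility Theorem with weak approximation, there is a number field $K$ of degree $9$ such that $K\otimes\Q_7$ is the product of the three ramified ones, and the normal closure of $K$ has Galois group $S_9$. Then $K\cap\Q_\cyc=\Q$, so restriction identifies $X(\Q)$ with $X_c(K)$. Let $A$ be the division algebra with invariant $1/3$ at each of the three primes above $7$, and invariant $0$ elsewhere.

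A character $\chi\in X(\Q)$ of order $3$ splits $A$ if and only if $7$ is inert in $\Q_\chi$. This holds for the cubic characters of conductor $9$, so $\Gap(k)$ is finite by Theorem~\ref{main}. Each generator of $N(A)$ coming from $X(\Q)_3$ is either a character of order $3$ which splits $A$, or an element of $3X(\Q)_3$. In both cases it is unramified at $7$. So the cubic characters of conductor $7$ are not in $N(A)$, and $\Gap(k)\ne0$. By Corollary~\ref{criterion}, $PS(F)$ is not an algebraic relative Brauer group, although $PS(F)_3$ has finite index in $Br(F_\cyc/F)_3$.
\end{example}

\begin{remark}
The only facts about $k((t))$ used above are Witt's Theorem, the divisibility of the principal units, and the description of the finite extensions. These also hold for the Henselization of $k(t)$ at $t$. So there are countable counterexamples, of transcendence degree $3$ over $\Q$. The argument does rely on the uniqueness of extensions of the valuation. It does not decide whether $PS(F)$ is an algebraic relative Brauer group for every finitely generated field $F$.
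\end{remark}

\end{document}
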